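\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short construction of multi-solitons for delta NLS]{A short construction of multi-solitons for the nonlinear Schr\"odinger equation with Dirac delta potential}
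\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafson, Inui, and Shimizu (2023) constructed multi-solitons for the $L^2$-supercritical nonlinear Schr\"odinger equation on the line with a repulsive delta potential, allowing one soliton to rest on the potential. We give a short, self-contained proof of their theorem. An energy identity and the Arzel\`a--Ascoli theorem show that the linearized equation is solvable in a space of functions decaying exponentially in time, and an iteration then gives the solution. The proof needs no count of unstable eigenvalues, no modulation, and no topological argument. It applies without change to every power $p>2$ and to both signs of the potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{deltaNLS}\tag{$\delta$NLS}
i\partial_t u+\partial_x^2u+\gamma\delta u+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R,
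\end{equation}
in which $\delta$ is the unit mass at $x=0$ and $\gamma\in\R$. The potential is called repulsive if $\gamma<0$, and the power is called $L^2$-supercritical if $p>5$. We write $\Delta_\gamma g:=g''+\gamma g(0)\delta$, which defines a bounded operator from $H^1=H^1(\R)$ to $H^{-1}$. A solution of \eqref{deltaNLS} on an interval $I$ is a function in $C(I;H^1)\cap C^1(I;H^{-1})$ that satisfies the equation in $H^{-1}$.

For $\omega>\gamma^2/4$, the profile
\[
Q_{\omega,\gamma}(x):=\left[\frac{(p+1)\omega}{2}\sech^2\left\{\frac{(p-1)\sqrt\omega}{2}|x|+\tanh^{-1}\left(\frac{\gamma}{2\sqrt\omega}\right)\right\}\right]^{\frac1{p-1}}
\]
satisfies $-\Delta_\gamma Q+\omega Q=Q^p$, so $e^{i\omega t}Q_{\omega,\gamma}$ is a standing wave (see \cite{FuJe08}). The profile and its first two derivatives on $\R\setminus\{0\}$ are $O(e^{-\sqrt\omega|x|})$, and $Q_{\omega,0}$ is smooth.

A multi-soliton is a solution that approaches a sum of such waves as $t\to\infty$. Fix $K\ge1$, pairwise distinct velocities $v_1,\dots,v_K\in\R$, and parameters $\omega_k>0$ and $x_k,\theta_k\in\R$. If $v_k\ne0$, put $\gamma_k:=0$. If $v_k=0$, put $\gamma_k:=\gamma$ and assume that $\omega_k>\gamma^2/4$ and $x_k=0$. With
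\[
Q_k:=Q_{\omega_k,\gamma_k},\qquad X_k:=x-v_kt-x_k,\qquad \Theta_k:=\tfrac12v_kx-\tfrac14v_k^2t+\omega_kt+\theta_k,
\]
the sum in question is
\[
\cR(t,x):=\sum_{k=1}^K\cR_k(t,x),\qquad \cR_k(t,x):=Q_k(X_k)e^{i\Theta_k}.
\]

For $\gamma=0$, multi-solitons were constructed by Merle \cite{Mer90} when $p=5$, by Martel and Merle \cite{MaMe06} when $p<5$, and by C\^ote, Martel, and Merle \cite{CMM11} when $p>5$. Gustafson, Inui, and Shimizu extended the last result to the repulsive potential.

\begin{theorem*}[{\cite[Theorems 1.1 and 1.2]{GIS23}}]
If $p>5$ and $\gamma<0$, then \eqref{deltaNLS} has a solution $u$ on some interval $[T_0,\infty)$ that satisfies $\|u(t)-\cR(t)\|_{H^1}\le Ce^{-c_0t}$ there, for some $C,c_0>0$.
\end{theorem*}

Their Theorem 1.1 is the case in which one velocity vanishes, and their Theorem 1.2 is the case in which none does. Our aim is a simpler proof of both.

\subsection{Main results}

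If $K=1$ and $v_1=0$, then $\cR$ is itself a solution. We leave this case aside and set
\[
a:=\min_k\sqrt{\omega_k},\qquad v_*:=\min\bigl\{|v-v'|:\ v,v'\in\{0,v_1,\dots,v_K\},\ v\ne v'\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $p>2$, $\gamma\in\R$, and $0<c_0<av_*$. Then there are $T_0,C>0$ and a solution $u\in C([T_0,\infty);H^1(\R))$ of \eqref{deltaNLS} with
\[
\|u(t)-\cR(t)\|_{H^1}\le Ce^{-c_0t}\qquad(t\ge T_0).
\]
\end{theorem}

\begin{remark}
Taking $p>5$ and $\gamma<0$ gives the theorem quoted above. The exponent chosen in \cite[Section 3.2]{GIS23} is at most $\frac1{100}\min\{a^2,v_*^2\}$, so it lies in our range.
\end{remark}

\begin{remark}
The subcritical case is stated as an expectation in \cite{GIS23}, with the exception of the degenerate frequency at which $\partial_\omega\|Q_{\omega,\gamma}\|_{L^2}=0$. Theorem \ref{thm:main} confirms it for $2<p<5$, and also covers that frequency and the power $p=5$. The assumption $p>2$ serves only to make the nonlinearity $C^2$. We do not treat $1<p\le2$.
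\end{remark}

\subsection{Idea of proofs}

The only earlier proof that we know for $\gamma<0$ is that of \cite{GIS23}, which follows \cite{CMM11}. It determines the unstable eigenvalues of each soliton and proves a matching coercivity estimate. It then controls backward solutions by modulation and localized mass and momentum, selects their final data by a topological argument, and passes to the limit by a local theory in $H^s$ with $s<1$. None of these steps is used here.

We write $u=U+w$, where $U$ is a slight modification of $\cR$, and solve the linearized equation $\cL w=h$ in the norm $\sup_te^{\lambda t}\|\cdot\|_{H^1}$. If $h$ vanishes for large $t$, backward integration gives a solution, possibly a very large one. So it is enough to prove an a priori bound \emph{modulo the kernel of $\cL$}. Subtracting an element of the kernel takes the place of the topological argument, and the kernel never has to be computed.

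If the bound failed, the energy identity would force $w$ to be of significant size near one of the solitons. In the frame of that soliton we would obtain, in the limit, a nonzero solution of its linearized equation that is $O(e^{-\lambda t})$ on all of $\R$. The same identity rules this out for all but finitely many $\lambda>0$: decaying solutions have zero linearized energy, so they form a finite-dimensional space.

The ingredients have earlier sources. For large relative speeds and $\gamma=0$, detailed spectral information was already avoided by C\^ote and Le Coz \cite{CoLC11} and, through a contraction in exponentially weighted spaces, by Le Coz, Li, and Tsai \cite{LCLT15}. Chen and Jendrej \cite{ChJe19} proposed constructing multi-solitons from an exponential dichotomy of the linearized flow, and obtained dichotomies for heat and Klein--Gordon equations from Lyapunov functionals. Their proposal is the closest in outline to our proof. The vanishing of the energy on the stable subspace is classical in Hamiltonian stability theory \cite{GSS90,LiZe22}. Our closed range argument is that of Peetre \cite{Pee61}, and the choice of a weight avoiding the exponents of the limiting problems is familiar from \cite{Pal84,LoMc85}. The pairing of compactness with a Liouville theorem near a soliton is in the spirit of \cite{MaMe00}. The final iteration is that of Graves \cite{Gra50}. We use these works for their ideas only, and give all the proofs.

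\subsection{Construction of the paper}

Section \ref{sec:lin} contains the energy identity, the Liouville property of one soliton, and a compactness lemma. In Section \ref{sec:solv} we state an error estimate and the solvability of the linearized equation, and deduce Theorem \ref{thm:main}. These two statements are proved in Sections \ref{sec:err} and \ref{sec:proofsolv}.

\section{Linearized operator}\label{sec:lin}

We identify $\C$ with $\R^2$ and regard all function spaces as real vector spaces. The bracket $\inp{g}{\tilde g}:=\Re\int g\overline{\tilde g}\,dx$ also denotes the pairing of $H^{-1}$ with $H^1$. Recall that $H^1$ is an algebra and that
\begin{equation}\label{eq:sob}
\|g\|_{L^\infty}^2\le\|g\|_{L^2}\|g'\|_{L^2}.
\end{equation}

Let $f(u):=|u|^{p-1}u$ with $p>2$. This is a $C^2$ gradient field on $\R^2$, so $f'(u)$ is a symmetric matrix. Moreover $f'(0)=0$ and
\begin{equation}\label{eq:gauge}
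f'(e^{i\theta}u)(e^{i\theta}w)=e^{i\theta}f'(u)w\qquad(\theta\in\R).
\end{equation}
On bounded subsets of $H^1$, the map $g\mapsto f'(g)$ is uniformly continuous with values in $H^1$. This follows from \eqref{eq:sob}, the uniform continuity of $f''$ on bounded sets, and
\[
\partial_x\{f'(g)-f'(\tilde g)\}=f''(g)\,\partial_x(g-\tilde g)+\{f''(g)-f''(\tilde g)\}\,\partial_x\tilde g.
\]

\subsection{Energy identity}

Let $\gamma,\omega\in\R$ and $A:=-\Delta_\gamma+\omega$. By \eqref{eq:sob},
\begin{equation}\label{eq:form}
\inp{Ag}{g}=\|g'\|_{L^2}^2-\gamma|g(0)|^2+\omega\|g\|_{L^2}^2\approx\|g\|_{H^1}^2\qquad\text{if }\omega>\gamma^2/4.
\end{equation}
Hence, for every $\omega$, the operator $A$ has a self-adjoint realization in $L^2$ with form domain $H^1$. The group $e^{itA}$ is strongly continuous on $H^1$ and on $H^{-1}$, and preserves $\inp{Ag}{g}$.

On a time interval $I$, consider
\begin{equation}\label{eq:lin}
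i\partial_tw-Aw+Vw=h,
\end{equation}
where $h\in C(I;H^1)$, and $V\in C(I;H^1)\cap C^1(I;L^\infty)$ takes values in the real symmetric $2\times2$ matrices. By a solution we mean a distributional solution $w\in L^\infty_{\mathrm{loc}}(I;H^1)$. It satisfies $\partial_tw\in L^\infty_{\mathrm{loc}}(I;H^{-1})$ and
\begin{equation}\label{eq:duh}
\partial_t(e^{itA}w)=ie^{itA}(Vw-h).
\end{equation}
The right side is locally bounded in $H^1$, so $w\in C(I;H^1)$. It follows that $e^{itA}w\in C^1(I;H^1)$ and $w\in C^1(I;H^{-1})$. Picard iteration in \eqref{eq:duh} shows that $H^1$ data at any time of $I$ determine a unique solution on all of $I$.

\begin{lemma}[Energy identity]\label{lem:energy}
If $w$ solves \eqref{eq:lin}, then $B(t):=\inp{(A-V(t))w(t)}{w(t)}$ is of class $C^1$, and
\[
B'=-\inp{(\partial_tV)w}{w}-2\inp{(A-V)w}{ih}.
\]
\end{lemma}

\begin{proof}
Since $e^{itA}$ preserves the form of $A$, \eqref{eq:duh} gives
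\[
\frac d{dt}\inp{Aw}{w}=2\inp{Aw}{iVw}-2\inp{Aw}{ih}.
\]
By the symmetry of $V$, the increment of $\inp{Vw}{w}$ from time $t$ to time $s$ equals
\[
\inp{(V(s)-V(t))w(s)}{w(s)}+\inp{w(s)-w(t)}{V(t)(w(s)+w(t))}.
\]
Divide by $s-t$ and let $s\to t$. As $w\in C(I;H^1)\cap C^1(I;H^{-1})$ and $\partial_tw=-iAw+iVw-ih$, we obtain
\[
\frac d{dt}\inp{Vw}{w}=\inp{(\partial_tV)w}{w}+2\inp{\partial_tw}{Vw}=\inp{(\partial_tV)w}{w}+2\inp{Aw}{iVw}-2\inp{Vw}{ih}.
\]
Subtracting the two derivatives proves the lemma.
\end{proof}

\subsection{Liouville property}

For $\omega>\gamma^2/4$, the linearized equation of one soliton is
\begin{equation}\label{eq:one}
i\partial_tz+\Delta_\gamma z-\omega z+f'(Q_{\omega,\gamma})z=0.
\end{equation}

\begin{lemma}[Liouville property]\label{lem:liouville}
There is a finite set $\Lambda_{\omega,\gamma}$ with the following property. If $\lambda\in(0,\infty)\setminus\Lambda_{\omega,\gamma}$ and $z$ solves \eqref{eq:one} on $\R$ with $\sup_{t\in\R}e^{\lambda t}\|z(t)\|_{H^1}<\infty$, then $z=0$.
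\end{lemma}

\begin{proof}
Let $S(t)$ be the solution group of \eqref{eq:one}, and consider its invariant subspace
\[
E:=\{g\in H^1:\ \|S(t)g\|_{H^1}\to0\text{ as }t\to+\infty\}.
\]
By Lemma \ref{lem:energy}, $B$ is constant along every solution of \eqref{eq:one}, so it vanishes along those starting in $E$. With \eqref{eq:form}, this gives
\[
\|g\|_{H^1}^2\lesssim\int Q_{\omega,\gamma}^{p-1}|g|^2\,dx\qquad(g\in E).
\]
An infinite $H^1$-orthonormal sequence in $E$ would tend to zero weakly, hence pointwise and boundedly. By dominated convergence it would violate this inequality. Therefore $\dim E<\infty$, and $S(t)|_E=e^{tM}$ for a linear map $M$ of $E$.

Let $\Lambda_{\omega,\gamma}$ consist of the numbers $-\Re\mu$, where $\mu$ runs over the complex eigenvalues of $M$. For $\lambda$ and $z$ as in the statement, we have $z(0)\in E$, and $e^{t(M+\lambda)}z(0)$ is bounded on $\R$. Since $M+\lambda$ has no eigenvalue on the imaginary axis, $z(0)=0$.
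\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $I$ be an interval. Suppose that, for each compact interval $J\subset I$, the functions $z_n$ with $n$ large form a bounded sequence in $C(J;H^1)\cap C^1(J;H^{-1})$. Then a subsequence converges locally uniformly on $I\times\R$ to some $z\in L^\infty_{\mathrm{loc}}(I;H^1)$, and $\|z(t)\|_{H^1}\le\limsup_n\|z_n(t)\|_{H^1}$ for all $t\in I$.
\end{lemma}

\begin{proof}
We have $|g(x)-g(y)|\le|x-y|^{1/2}\|g\|_{H^1}$ and, by \eqref{eq:sob}, $\|g\|_{L^\infty}\le\|g\|_{H^{-1}}^{1/4}\|g\|_{H^1}^{3/4}$. So on $J\times\R$ the $z_n$ are uniformly bounded and uniformly H\"older continuous, with exponent $1/2$ in $x$ and $1/4$ in $t$. The Arzel\`a--Ascoli theorem and a diagonal argument give the subsequence. Along it, $z_n(t)\rightharpoonup z(t)$ in $H^1$ for each $t$, which gives the bound.
\end{proof}

Locally uniform convergence suffices to pass to the limit, in the sense of distributions, in every term on the left of \eqref{eq:lin}, including the term $\gamma w(t,0)\delta$.

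\section{Proofs}

\subsection{Weighted solvability}\label{sec:solv}

We first cut off the moving solitons near the origin, so that the error they create lies in $H^1$. Fix a smooth function $\chi:\R\to[0,1]$ that vanishes near $0$ and equals $1$ for $|x|\ge1$. Let $\chi_k:=\chi$ if $v_k\ne0$ and $\chi_k:=1$ if $v_k=0$, and define
\[
U_k:=\chi_k\cR_k,\qquad U:=\sum_{k=1}^KU_k,\qquad \cE:=i\partial_tU+\Delta_\gamma U+f(U).
\]
Then $U\in C^1(\R;H^1)$ and
\begin{equation}\label{eq:decay}
|U_k|+|\partial_xU_k|+|\partial_tU_k|\lesssim e^{-a|X_k|}.
\end{equation}

\begin{lemma}[Error estimate]\label{lem:error}
We have $\cE\in C([0,\infty);H^1)$ and, for each $\sigma\in(0,av_*)$,
\[
\|U(t)-\cR(t)\|_{H^1}+\|\cE(t)\|_{H^1}\lesssim e^{-\sigma t}\qquad(t\ge0).
\]
\end{lemma}

Given $\lambda>0$, let $\cW$ be the Banach space of all $w\in C([0,\infty);H^1)$ with
\[
\|w\|_{\cW}:=\sup_{t\ge0}e^{\lambda t}\|w(t)\|_{H^1}<\infty.
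\]
Set
\[
\cL w:=i\partial_tw+\Delta_\gamma w+f'(U)w,\qquad \Lambda:=\bigcup_{k=1}^K\Lambda_{\omega_k,\gamma_k}.
\]
The equation $\cL w=h$ is \eqref{eq:lin} with $\omega=0$ and $V=f'(U)$.

\begin{proposition}[Weighted solvability]\label{prop:solv}
Let $\lambda\in(0,\infty)\setminus\Lambda$. There is $C_*>0$ such that, for every $h\in\cW$, the equation $\cL w=h$ has a solution $w\in\cW$ with $\|w\|_{\cW}\le C_*\|h\|_{\cW}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma \ref{lem:error} and Proposition \ref{prop:solv}]
Since $\Lambda$ is finite, we can choose $c_0<\lambda<\sigma<av_*$ with $\lambda\notin\Lambda$. For $u=U+w$, equation \eqref{deltaNLS} reads
\[
\cL w=-\cE-\cN(w),\qquad \cN(w):=f(U+w)-f(U)-f'(U)w.
\]
We have $\cN(0)=0$ and
\[
\cN(w)-\cN(\tilde w)=\int_0^1\bigl\{f'(U+sw+(1-s)\tilde w)-f'(U)\bigr\}(w-\tilde w)\,ds.
\]
The function $U(t)$ is bounded in the algebra $H^1$, and $f'$ is uniformly continuous on bounded subsets of $H^1$. Hence there is $\varepsilon>0$ such that
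\begin{equation}\label{eq:lip}
\|\cN(w)-\cN(\tilde w)\|_{\cW}\le\frac1{2C_*}\|w-\tilde w\|_{\cW}\qquad\text{if }\|w\|_{\cW},\|\tilde w\|_{\cW}\le\varepsilon.
\end{equation}
Let $\eta:\R\to[0,1]$ be continuous, with $\eta=0$ on $(-\infty,-1]$ and $\eta=1$ on $[0,\infty)$. Put $h(t):=-\eta(t-T_0)\cE(t)$. By Lemma \ref{lem:error}, $\|h\|_{\cW}\lesssim e^{-(\sigma-\lambda)T_0}$, and we fix $T_0>0$ so large that $C_*\|h\|_{\cW}\le\varepsilon/2$.

Starting from $w_0:=0$, use Proposition \ref{prop:solv} to choose $w_1$, and then each difference $w_{n+1}-w_n$, so that
\[
\cL w_1=h,\qquad \cL(w_{n+1}-w_n)=\cN(w_{n-1})-\cN(w_n)\quad(n\ge1).
\]
By \eqref{eq:lip} and induction, $\|w_n-w_{n-1}\|_{\cW}\le2^{-n}\varepsilon$ and $\|w_n\|_{\cW}\le\varepsilon$. Thus $w_n$ converges in $\cW$ to some $w$. Adding the equations gives $\cL w_{n+1}=h-\cN(w_n)$, and so $\cL w=h-\cN(w)$. Since $h=-\cE$ for $t\ge T_0$, the function $u:=U+w$ solves \eqref{deltaNLS} on $[T_0,\infty)$. Finally,
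\[
\|u(t)-\cR(t)\|_{H^1}\le\|w(t)\|_{H^1}+\|U(t)-\cR(t)\|_{H^1}\lesssim e^{-\lambda t}\le e^{-c_0t}.\qedhere
\]
\end{proof}

\subsection{Proof of the error estimate}\label{sec:err}

For a function $z(t,y)$, direct differentiation gives the Galilean identity
\begin{equation}\label{eq:galilei}
(i\partial_t+\partial_x^2)\bigl\{e^{i\Theta_k}z(t,X_k)\bigr\}=e^{i\Theta_k}(i\partial_tz+\partial_y^2z-\omega_kz)(t,X_k).
\end{equation}
Hence $i\partial_t\cR_k+\Delta_{\gamma_k}\cR_k+f(\cR_k)=0$ for every $k$. As $\chi$ vanishes near $0$, it follows that
\[
\cE=F+\sum_{k:\,v_k\ne0}\bigl\{(\chi^p-\chi)f(\cR_k)+2\chi'\partial_x\cR_k+\chi''\cR_k\bigr\},\qquad F:=f(U)-\sum_{k=1}^Kf(U_k).
\]
Each term is continuous in $t$ with values in $H^1$. The terms in braces and $U-\cR$ are supported in $[-1,1]$ and involve only moving solitons. They are $O(e^{-av_*t})$ in $H^1$, because $\|\cR_k(t)\|_{H^2(-1,1)}\lesssim e^{-a|v_k|t}$ when $v_k\ne0$.

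It remains to estimate $F$. We write
\[
F=\sum_k\int_0^1\{f'(sU)-f'(sU_k)\}U_k\,ds,\qquad \partial_xF=\sum_k\{f'(U)-f'(U_k)\}\partial_xU_k.
\]
The map $f'$ is Lipschitz on bounded subsets of $\C$, and $|X_j|+|X_k|\ge v_*t-|x_j-x_k|$ for $j\ne k$. So \eqref{eq:decay} gives
\[
|F|+|\partial_xF|\lesssim\sum_{j\ne k}e^{-a(|X_j|+|X_k|)}\lesssim e^{-\sigma t}\sum_ke^{-(a-\sigma/v_*)|X_k|}.
\]
Since $a>\sigma/v_*$, taking the $L^2$ norm proves Lemma \ref{lem:error}.\qed

\subsection{Proof of weighted solvability}\label{sec:proofsolv}

There are four steps. We measure the size of $w\in\cW$ near the solitons by
\[
[w]:=\max_k\ \sup_{t\ge0,\ x\in\R}\ e^{\lambda t-a|X_k|/3}|w(t,x)|.
\]

\medskip
\textbf{Step 1.} \emph{If $w\in\cW$ and $\cL w\in\cW$, then}
\begin{equation}\label{eq:apriori}
\|w\|_{\cW}\lesssim[w]+\|\cL w\|_{\cW}.
\end{equation}

Fix any $\omega>\gamma^2/4$. By \eqref{eq:gauge}, $e^{-i\omega t}w$ solves \eqref{eq:lin} with $V=f'(e^{-i\omega t}U)$ and right side $e^{-i\omega t}\cL w$. Let $B(t)$ be its energy. By \eqref{eq:decay} we have $|V|+|\partial_tV|\lesssim\sum_ke^{-a|X_k|}$, so
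\[
\int(|V|+|\partial_tV|)|w|^2\,dx\lesssim e^{-2\lambda t}[w]^2.
\]
Lemma \ref{lem:energy} now gives $|B'(t)|\lesssim e^{-2\lambda t}([w]^2+\|w\|_{\cW}\|\cL w\|_{\cW})$. Since $B(t)\to0$ as $t\to\infty$, integration over $[t,\infty)$ gives the same bound for $|B(t)|$. By \eqref{eq:form},
\[
\|w(t)\|_{H^1}^2\lesssim|B(t)|+\int|V||w|^2\,dx\lesssim e^{-2\lambda t}\bigl([w]^2+\|w\|_{\cW}\|\cL w\|_{\cW}\bigr),
\]
and \eqref{eq:apriori} follows from Young's inequality.

\medskip
\textbf{Step 2.} \emph{Suppose that $w_n$ is bounded in $\cW$, that $\cL w_n\to0$ in $\cW$, and that $w_n\to0$ locally uniformly on $[0,\infty)\times\R$. Then $\|w_n\|_{\cW}\to0$.}

By Step 1 it suffices to show that $[w_n]\to0$. If this fails, then along a subsequence there are an index $k$, a constant $c>0$, and points $(t_n,\xi_n)$ such that
\begin{equation}\label{eq:conc}
e^{\lambda t_n}|w_n(t_n,\xi_n)|\ge c\,e^{a|y_n|/3},\qquad y_n:=X_k(t_n,\xi_n).
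\end{equation}
The left side is bounded by \eqref{eq:sob}, so we may assume that $y_n\to y_*\in\R$. Then $t_n\to\infty$. Otherwise a subsequence of $(t_n,\xi_n)$ would be bounded, and \eqref{eq:conc} would contradict the locally uniform convergence of $w_n$ to $0$.

We pass to the frame of the $k$th soliton. For $t\ge-t_n$, let
\[
b_n(t):=v_k(t+t_n)+x_k,\qquad(\tau_ng)(t,y):=(e^{-i\Theta_k}g)(t+t_n,\,y+b_n(t)),
\]
and $z_n:=e^{\lambda t_n}\tau_nw_n$. By \eqref{eq:gauge} and \eqref{eq:galilei},
\begin{equation}\label{eq:frame}
i\partial_tz_n+\partial_y^2z_n+\gamma\delta(y+b_n(t))z_n-\omega_kz_n+f'(\tau_nU)z_n=e^{\lambda t_n}\tau_n\cL w_n.
\end{equation}
We have $\|\tau_ng(t)\|_{H^1}\lesssim\|g(t+t_n)\|_{H^1}$, uniformly in $n$ and $t$. Hence $\|z_n(t)\|_{H^1}\lesssim e^{-\lambda t}$, and the right side of \eqref{eq:frame} is $O(e^{-\lambda t}\|\cL w_n\|_{\cW})$ in $H^1$. All translates of $\delta$ have the same $H^{-1}$ norm, so \eqref{eq:frame} also gives $\|\partial_tz_n(t)\|_{H^{-1}}\lesssim e^{-\lambda t}$. By Lemma \ref{lem:compact} and \eqref{eq:conc}, a subsequence of $z_n$ converges locally uniformly on $\R^2$ to a function $z$ with
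\[
\|z(t)\|_{H^1}\lesssim e^{-\lambda t}\quad(t\in\R),\qquad|z(0,y_*)|\ge c.
\]

Next we identify the limit of \eqref{eq:frame}. For $j\ne k$, we have $\tau_nU_j\to0$ locally uniformly, by \eqref{eq:decay} and $v_j\ne v_k$. Also $\tau_nU_k=\chi_k(y+b_n(t))Q_k(y)$. If $v_k=0$, then $b_n=0$ and $\chi_k=1$. If $v_k\ne0$, then on any compact subset of $\R^2$ we have $|y+b_n(t)|>1$ for large $n$, so there the delta term is absent and the cutoff equals $1$. In both cases,
\[
i\partial_tz+\Delta_{\gamma_k}z-\omega_kz+f'(Q_k)z=0\qquad\text{on }\R^2.
\]
As $\lambda\notin\Lambda_{\omega_k,\gamma_k}$, Lemma \ref{lem:liouville} gives $z=0$. This contradicts $|z(0,y_*)|\ge c$.

\medskip
\textbf{Step 3.} \emph{Let $\cK:=\{w\in\cW:\cL w=0\}$. There is $C_1>0$ such that}
\begin{equation}\label{eq:dist}
\dist_{\cW}(w,\cK)\le C_1\|\cL w\|_{\cW}\qquad\text{whenever }w,\cL w\in\cW.
\end{equation}

Otherwise there are $w_n\in\cW$ with $\dist_{\cW}(w_n,\cK)=1$ and $\|\cL w_n\|_{\cW}\to0$. After subtracting elements of $\cK$, we may assume that $\|w_n\|_{\cW}\le2$. The definition of $\cL$ then bounds $\partial_tw_n$ in $H^{-1}$. By Lemma \ref{lem:compact}, a subsequence converges locally uniformly on $[0,\infty)\times\R$ to a function $w_*$ with $\|w_*(t)\|_{H^1}\le2e^{-\lambda t}$ and $\cL w_*=0$. Solutions of \eqref{eq:lin} are continuous in $H^1$, so $w_*\in\cK$. Step 2, applied to $w_n-w_*$, gives $\|w_n-w_*\|_{\cW}\to0$. This contradicts $\dist_{\cW}(w_n,\cK)=1$.

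\medskip
\textbf{Step 4.} \emph{Conclusion.}

Let $h\in\cW\setminus\{0\}$. Multiplying $h$ by a continuous cutoff in time, we obtain $h_n\in\cW$ with $h_n=h$ on $[0,n-1]$, $h_n=0$ on $[n,\infty)$, and $\|h_n\|_{\cW}\le\|h\|_{\cW}$. The solution of $\cL w=h_n$ with $w(n)=0$ vanishes for $t\ge n$, so it belongs to $\cW$. By \eqref{eq:dist}, we can subtract an element of $\cK$ from it to obtain $w_n$ with
\[
\cL w_n=h_n,\qquad\|w_n\|_{\cW}\le2C_1\|h\|_{\cW}.
\]
As in Step 3, Lemma \ref{lem:compact} gives a locally uniform limit $w\in\cW$ along a subsequence, with $\cL w=h$ and $\|w\|_{\cW}\le2C_1\|h\|_{\cW}$. This proves Proposition \ref{prop:solv} with $C_*=2C_1$, and with it Theorem \ref{thm:main}.\qed

\end{document}
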